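\documentclass{amsart}
\usepackage{amssymb}
\title{Curves of prescribed index as cyclic covers of a Tate curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rem}[1]{\medskip\noindent Remark #1:}

\begin{document}

\begin{abstract}
Let $K$ be a Henselian discretely valued field with an unramified cyclic
extension of degree $I$, and let $I$ divide $2g-2$. We give a short
construction of a curve over $K$ of genus $g$ and index $I$, and find all
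finite extensions over which it has a point. For $g\geq 1$ the curve is a
cyclic cover of the elliptic curve $y^2+xy=x^3+\pi x$. This replaces the
deformation theory and graph theory in the proof of a theorem of
P.\,L. Clark. For even $I$ and $g \neq 1$, Clark's statement omits a norm
condition, which is automatic over finite residue fields. We supply the
condition and show that the statement is false without it.
\end{abstract}

\maketitle

\noindent Conventions: curves are smooth, projective and geometrically
integral. A field $L$ \textbf{splits} a curve $C$ if $C(L)\neq\emptyset$.
The residue fields of $K$, $K_I$, $L$ are written $k$, $k_I$, $l$. A bar over
an element denotes its residue, and $\equiv$ denotes equality of residues.
An unramified extension is required to have separable residue extension.
The absolute Galois group of $L$ is $\gal_L$.

\section{Introduction}

\noindent The \textbf{index} of a curve $C_{/K}$ is the greatest common
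divisor of the degrees of its finite splitting fields. If $C$ has genus $g$,
the index divides the degree $2g-2$ of a canonical divisor. One may ask which
divisors of $2g-2$ occur over a given field and, more ambitiously, which sets
of splitting fields occur. Clark \cite{Clark} studied both questions over
Henselian fields. Our purpose is to give a simpler proof of his main theorem,
in the following corrected form.

\begin{mainthm}
Let $K$ be a Henselian discretely valued field with uniformizer $\pi$, and let
$K_I/K$ be an unramified cyclic extension of degree $I$. For every $g\geq 0$
with $I\mid 2g-2$ there is a curve $C_{/K}$ of genus $g$ and index $I$ whose
finite splitting fields $L$ are as follows.

\noindent a) If $I$ is odd or $g=1$, they are the fields containing $K_I$.

\noindent b) If $I$ is even and $g\neq 1$, let $K_{I/2}\subset K_I$ be the
subextension of degree $I/2$. They are the fields containing $K_I$, together
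with the fields containing $K_{I/2}$ for which $e=e(L/K)$ is even and
\begin{equation}\tag{$*$}
\text{the residue of $\pi/\pi_L^{e}$ is a norm from $lk_I$ to $l$.}
\end{equation}
Here $\pi_L$ is any uniformizer of $L$.
\end{mainthm}

\rem{1.1} Clark assumes that $k$ is perfect, which we do not need, and states
b) without $(*)$. His assertion about the index and his part a) are thus proved
here as he states them. So is his part b) under the hypothesis

\smallskip
\noindent (N) \ For every finite extension $l/k_{I/2}$, the norm from $lk_I$ to
$l$ is surjective.
\smallskip

\noindent This holds if $k$ is finite, so for all locally compact $K$. It also
holds if $k$ is perfect of characteristic $2$, or if no finite extension of $k$
has $2$-torsion in its Brauer group.

\medskip
The restriction does not come from our method. The uncorrected statement itself
implies (N), and it can fail in every genus to which it applies.

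\begin{prop}\label{FALSE}
Let $I$ be even, and write b$\,'$) for part b) with $(*)$ deleted.

\noindent (i) If $k$ is perfect and b$\,'$) holds for the quadratic extension
$K_I/K_{I/2}$ and $g=0$, then {\rm (N)} holds. In particular b$\,'$) is false
for $K=\R((t))$, $I=2$, $g=0$.

\noindent (ii) There is an extension $K_I/K$ as in the Main Theorem, with $k$ of
characteristic $0$, such that no curve over $K$, of any genus, has the splitting
fields listed in b$\,'$).
\end{prop}

\noindent The proof is in \S 4. The Main Theorem does not depend on it.

\rem{1.2} Clark realizes a M\"obius ladder with an action of $\Z/(2g-2)\Z$ as
the dual graph of a nodal curve over $k$. He smooths this curve by deformation
theory, and then resolves the singularities of the model after each ramified
base change. The results of \cite{GLL} and \cite{CV} compute the index, and the
degrees of closed points, from a regular model, but one must still produce the
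model. We use no models. We keep Clark's idea of twisting one cyclic action of
order $2g-2$, and we follow his suggestion that non-Archimedean uniformization
should help.

\rem{1.3} The closest construction is Sharif's \cite{Sharif1}. He realizes all
possible genera, periods and indices over locally compact fields of
characteristic not $2$, using Tate curves and theta functions. (Our account
follows the descriptions in \cite{Clark} and \cite[\S 2]{Sharif2}.) His method
is to combine a genus one curve and a genus two curve lying over a common
elliptic curve, and that plan is also ours. Moreover, the double cover
$z^2=\pi x+\alpha$, analyzed through the parity of the valuation of $x$, appears
in \cite[\S 3]{Sharif2}, where the argument is credited to Colliot-Th\'el\`ene
and Poonen. Our curve $D$ below is a variant which works in every
characteristic. Sharif forms a fiber product, whereas we add the characters of
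the covers. This treats all $g\geq 2$ and all $I$ at once and yields every
splitting field. Twisting an isogeny by a cyclic extension, as we do in genus
one, goes back to Lang and Tate \cite{LT}.

\medskip
The proof runs as follows. On one elliptic curve $E$ we consider three
characters. The first, $\theta$, comes from an isogeny of Tate curves and
vanishes at every point. The second, $\eta$, is quadratic, and its values detect
whether $\pi$ is a norm. The third, $\chi$, is the constant character of
$K_I/K$. For $g \geq 2$, the curve $C$ is the cyclic cover of $E$ with character
$\theta+\eta-\chi$. It has a point above $P$ exactly when $\eta(P)=\chi$. The
tools are Tate's uniformization of elliptic curves, Hensel's Lemma, the
Riemann--Hurwitz formula and basic properties of the fundamental group.

\section{Local points on two covers of an elliptic curve}

\noindent Throughout, $L$ is a finite extension of $K$, so it is again Henselian
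and discretely valued. We use two standard consequences of Hensel's Lemma.

\smallskip
\noindent (H1) A curve with one $L$-point has infinitely many.

\noindent (H2) Let $M/L$ be unramified and quadratic, and let $w$ be a unit of
$L$. Then $\pi_L^m w$ is a norm from $M$ iff $m$ is even and $\overline{w}$ is a
norm from the residue field of $M$.
\smallskip

Let $U$ be a nonempty open subset of a curve $E_{/K}$. A \textbf{character} on
$U$ is a continuous homomorphism $\psi:\pi_1(U)\to\Q/\Z$. It defines a connected
cyclic \'etale cover of $U$ whose degree is the order of $\psi$. Normalizing $E$
in its function field extends it to a finite cover of $E$. For $P\in U(L)$, let
$\psi(P):\gal_L\to\Q/\Z$ be the pullback of $\psi$ along $P$; it describes the
Galois action on the fiber over $P$. Thus $\psi(P)$ is additive in $\psi$, and
\[ P \text{ lifts to an $L$-point of the cover} \iff \psi(P)=0 . \]
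A character $\chi$ of $\gal_K$ gives a character on $U$, whose value at every
$P \in U(L)$ is the restriction $\chi_L$ of $\chi$ to $\gal_L$.

From now on $E$ is the elliptic curve
\[ E:\quad y^2+xy=x^3+\pi x, \]
with origin $O$. Its discriminant is $\pi^2(1-64\pi)$ and its reduction is
$y(y+x)=x^3$, so it has split multiplicative reduction.

\begin{lemma}\label{THETA}
For each $n\geq 1$ there is a character $\theta_n$ on $E$ which has order $n$
both on $E$ and on $E_{\Kbar}$, and satisfies $\theta_n(P)=0$ for all $L$ and all
$P\in E(L)$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is complete. We use the following facts from Tate's
theory \cite{Tate}. An elliptic curve with split multiplicative reduction is
isomorphic to a Tate curve $E_q$, with $q\in K$ and $0<|q|<1$. One has
$E_q(L)=L^\times/q^{\Z}$. The quotient of $E_{q^n}$ by its $K$-rational point
$q$, of order $n$, is $E_q$, and on $L$-points the quotient map is the natural map
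\[ L^\times/q^{n\Z}\longrightarrow L^\times/q^{\Z}. \]
So $E_{q^n}\to E$ is a geometrically connected cyclic \'etale cover of degree $n$
which is surjective on $L$-points. Let $\theta_n$ be its character.

In general, let $\Khat$ be the completion. The group $\pi_1(E)$ is an extension
of $\gal_K$ by the geometric fundamental group \cite[IX.6.1]{SGA1}. Neither of
these two groups changes on passing to $\Khat$: the first because $K$ is
Henselian, the second because $E$ is proper \cite[X.1.8]{SGA1}. Hence
$\pi_1(E_{\Khat})=\pi_1(E)$, and $\theta_n$ descends to $K$. It vanishes at
$P\in E(L)$ because $\widehat{L}/\Khat$ is finite and
$\gal_{\widehat{L}}=\gal_L$.
\end{proof}

Next put $s=x/y$ and $u=s^2x$, so that $(x,y)=(u/s^2,u/s^3)$. The equation of $E$
becomes
\begin{equation}\label{SU}
u^2-(1+s)u+\pi s^4=0 .
\end{equation}
The function $s$ is a local parameter at $O$, where $u=1+s+\cdots$. Let $D\to E$
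be the double cover given on $E\setminus\{O\}$ by
\begin{equation}\label{D1}
z^2-z+\pi x=0,
\end{equation}
and near $O$, with $Z=sz$, by
\begin{equation}\label{D2}
Z^2-sZ+\pi u=0 .
\end{equation}
It is \'etale over the open set $U\subset E\setminus\{O\}$ where $1-4\pi x\neq 0$.
Let $\eta$ be the corresponding character on $U$.

\begin{lemma}\label{GENUS2}
The cover $D\to E$ is ramified, and $D$ is a curve of genus $2$.
\end{lemma}

\begin{proof}
Above $O$ we have $Z^2=-\pi$, and the $s$-derivative of \eqref{D2} is
$\pi-Z\neq 0$. So $D$ is smooth there. The discriminants of \eqref{D1} and
\eqref{D2} are $1-4\pi x$ and $s^2-4\pi u$. In characteristic $2$ the
discriminant divisor is therefore $2O$. In other characteristics it is the
divisor of zeros of $1-4\pi x$. These two zeros are distinct, because
$(2y+x)^2=x(4x^2+x+4\pi)$ does not vanish at $x=1/(4\pi)$, so $D$ is smooth above
them. In both cases $D$ is smooth and the discriminant has degree $2$. Being a
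ramified double cover, $D$ is geometrically connected, and Riemann--Hurwitz
gives genus $2$.
\end{proof}

\begin{lemma}\label{NORM}
Let $M/L$ be an unramified extension of degree at most $2$, with character
$\epsilon$. Then $\eta(P)=\epsilon$ for some $P\in U(L)$ iff $\pi$ is a norm from
$M$ to $L$.
\end{lemma}

\begin{proof}
If $M=L$, take $P=(0,0)$. So let $M/L$ be quadratic, with norm $\Nm$, trace $\Tr$
and conjugation $\sigma$.

Suppose that $\eta(P)=\epsilon$, where $P=(x,y)$. If $|x|\leq 1$, then \eqref{D1}
reduces to $z^2-z=0$ and splits over $L$, which is impossible. So $|x|>1$, and
the equation of $E$ gives $|y|^2=|x|^3$. Hence $|s|<1$ and $|u|=1$, and
\eqref{SU} gives $u\equiv 1$. Now $u$ is a norm by (H2), and $\pi u=\Nm(Z)$ by
\eqref{D2}. So $\pi$ is a norm.

Conversely, suppose that $\pi$ is a norm. As $M/L$ is unramified, we may write
$\pi=\rho^2\Nm(a)$, with $\rho\in L$, $|\rho|<1$ and $a$ a unit of $M$. We can
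arrange that $\overline{a}\notin l$. Indeed, a vector space is not the union of
two proper subspaces, so $M$ has a unit $c$ with $c\not\equiv\pm\sigma c$. The
residue of $c/\sigma c$ has norm $1$ and is not $\pm 1$, so it lies outside $l$.
If $\overline{a}\in l$, replace $a$ by $ac/\sigma c$.

Choose a nonzero integer $b$ of $L$ with $b\equiv\Tr(a)$, and put $s=\rho b$. By
Hensel's Lemma, \eqref{SU} has a root $u\equiv 1$ in $L$. At the point
$P=(u/s^2,u/s^3)$, the substitution $Z=\rho T$ turns \eqref{D2} into
\[ T^2-bT+u\Nm(a)=0 . \]
This reduces to the minimal polynomial of $\overline{a}$ over $l$. It is
therefore separable with splitting field $M$, that is, $P\in U(L)$ and
$\eta(P)=\epsilon$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent By (H2), the fields listed in b) are exactly those for which
\begin{equation}\label{B}
L\supset K_{I/2}\quad\text{and}\quad \pi \text{ is a norm from } LK_I \text{ to } L .
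\end{equation}
Let $\chi$ be a character of $\gal_K$ with kernel $\gal_{K_I}$. It has order $I$,
and $\chi_L=0$ iff $L\supset K_I$.

\medskip
When $g=0$, we have $I\leq 2$. For $I=1$ take $\PP^1$. For $I=2$ take the conic
$\Nm_{K_2/K}(\xi)=\pi T^2$, which has an $L$-point iff \eqref{B} holds.

\medskip
When $g=1$, let $C\to E$ be the cover with character $\theta_I-\chi$. It is
\'etale and geometrically connected, so $C$ is a curve of genus one. The
character takes the value $-\chi_L$ at every point of $E(L)$. So $L$ splits $C$
iff $L\supset K_I$.

\medskip
When $g\geq 2$, put $n=2g-2$ and let $C\to E$ be the cover with character
\[ \psi=\theta_n+\eta-\chi . \]
Since $2$ and $I$ divide $n$, we have $n\psi=0$.

\smallskip
\noindent Step 1: $C$ is geometrically connected, of degree $n$ over $E$. Suppose
that $m\psi=0$ on $U_{\Kbar}$, where $\chi$ is trivial. Then $m\eta=-m\theta_n$
is unramified on all of $E_{\Kbar}$, so $m$ is even by Lemma \ref{GENUS2}. Hence
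$m\theta_n=0$ on $E_{\Kbar}$, and $n\mid m$.

\smallskip
\noindent Step 2: $C$ is smooth of genus $g$. Let $X\to E$ be the \'etale cover,
of degree $n$, with character $\theta_n-\chi$. The pullbacks of $\psi$ and $\eta$
to $X$ are equal, and normalization commutes with \'etale base change. So
$C\times_E X$ is a disjoint union of $n/2$ copies of $D\times_E X$. Since $D$ is
smooth, so is $C$. Comparing canonical degrees gives
\[ n\,(2g(C)-2)=\frac{n}{2}\cdot n\,(2g(D)-2)=n^2, \]
so $g(C)=g$.

\smallskip
\noindent Step 3: the splitting fields. By (H1), $L$ splits $C$ iff some
$P\in U(L)$ lifts to $C(L)$. By Lemma \ref{THETA}, $P$ lifts iff
\[ \eta(P)=\chi_L . \]
This forces $2\chi_L=0$. If $I$ is odd, it follows that $L\supset K_I$, and for
such $L$ the point $P=(0,0)$ lifts. This is a). If $I$ is even, $2\chi_L=0$ means
that $L\supset K_{I/2}$. For such $L$, Lemma \ref{NORM} with $M=LK_I$ shows that
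$P$ exists iff \eqref{B} holds. This is b).

\medskip
Finally, in every case $K_I$ splits $C$, and every splitting field has degree
divisible by $I$. For the second kind of field in b), this is because
$e(L/K)=e(L/K_{I/2})$ is even and divides $[L:K_{I/2}]$. So $C$ has index $I$.
\qed

\section{Final remarks}

\noindent Remark 4.1: Condition $(*)$ is lost in the proof of
\cite[Proposition 7]{Clark}. There, a node whose branches are exchanged by Galois
is resolved after a base change with even ramification index, and the middle
curve of the resulting chain is Galois stable. That curve is a conic over $l$,
and it need not have a rational point. Over a finite field it always has one.

\begin{proof}[Proof of Proposition \ref{FALSE}]
(i) Replacing $K$ by $K_{I/2}$, we may assume that $I=2$. A genus zero curve split
by $K_2$ is a conic $\Nm_{K_2/K}(\xi)=cT^2$, where we may take $c$ to be a unit or
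a uniformizer. It is split by $L$ iff $c$ is a norm from $LK_2$. Under b$'$) it is
split by $K(\sqrt{\pi})$ but not by $K$. These fields have the same residue field,
so by (H2) $c$ is not a unit. Now let $l/k$ be finite, let $L_0/K$ be unramified
with residue field $l$, and let $w$ be a unit of $L_0$. Under b$'$) the field
$L_0(\sqrt{c/w})$ splits the conic. By (H2), $\overline{w}$ is a norm from $lk_2$.
This is (N). It fails for $k=\R$, since $-1$ is not a norm from $\C$.

(ii) Let $S$ be an uncountable set of indeterminates, fix $v\in S$, and put
\[ k=\C(S),\qquad K=k((t)),\qquad K_I=K(v^{1/I}). \]
Suppose that a curve $C_{/K}$ is split by every ramified quadratic extension of
$K_{I/2}$. We show that it is split by $K_{I/2}(t^{1/m})$ for some odd $m$. This
field does not contain $K_I$, so b$'$) fails.

Let $F(X,Y)=0$ be a plane model of $C$, with $F\in k[[t]][X,Y]$ irreducible over
$K$ and $F_Y\neq 0$. Only countably many elements of $S$ occur in $F$. Choose
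$w\in S\setminus\{v\}$ which does not occur, and let
$k_0=\C(S\setminus\{w\})(v^{2/I})$. Then $k_{I/2}=k_0(w)$ and
$F\in k_0[[t]][X,Y]$.

The field $k_0(w)((r))$, with $t=wr^2$, splits $C$. By (H1) it contains a solution
$(x,y)$ of $F=0$ with $F_Y(x,y)\neq 0$. After rescaling $X$, $Y$ and $F$ by powers
of $t$, we may assume that $x$ and $y$ have positive order in $r$. Truncating
them, we obtain $x,y\in r\,k_0(w)[r]$ with
\begin{equation}\label{NEWTON}
\ord_r F(x,y)>2\ord_r F_Y(x,y).
\end{equation}
Now $x$, $y$, $F(x,y)$ and $F_Y(x,y)$ all lie in the ring $A=k_0[[w,r]][1/w]$. For
$j\geq 1$, the substitution $w=\tau$, $r=\tau^j$ defines a homomorphism
$A\to k_0((\tau))$ which sends $t$ to $\tau^{2j+1}$. For each fixed nonzero
$a\in A$,
\[ \ord_\tau a=j\ord_r a+O(1)\qquad\text{as } j\to\infty . \]
So for large $j$ the images of $x$ and $y$ are integral, and \eqref{NEWTON} holds
with $\ord_\tau$ in place of $\ord_r$. Newton's method then gives a nonsingular
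point of $F=0$ over $k_0((\tau))\subset K_{I/2}(t^{1/(2j+1)})$. Hence this last
field splits $C$.
\end{proof}

\noindent Remark 4.2: By Remark 1.1 and Proposition \ref{FALSE}(i), the Main
Theorem gives Clark's statement word for word over any class of fields which is
closed under finite extension and for which that statement is true. When (N)
fails, there may still be particular pairs $(g,I)$ with $g\geq 2$ for which some
other curve satisfies b$'$). We do not classify these.

\end{document}
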